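\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rgeq}{\R_{\geq 0}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vect}[1]{\mathsf{v}_{#1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\cutval}{\mathsf{cutval}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\spread}{\mathsf{spread}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sdp}[theorem]{SDP}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

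\title{Sparsest Cut in Directed Polymatroidal Networks\\ without Chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chekuri and Louis \cite{CL24} gave an $O(\sqrt{\log n})$-approximation for
sparsest cut in directed polymatroidal networks. Their proof quotes a directed,
weighted embedding theorem, which in turn rests on the structure theorem of
Arora, Rao and Vazirani \cite{ARV09}. We give a short proof that assumes
neither. Our line embedding is an explicit formula: the minimum of a squared
distance plus a Gaussian projection. Its analysis uses one union bound and one
reflection of the Gaussian vector, in place of matchings, chaining and
concentration of measure. The proof allows arbitrary vertex weights and gives
the ratio $O(\sqrt{\log k})$ when only $k$ of them are positive.
\end{abstract}

\section{Introduction}
\label{sec:intro}

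The sparsest cut problem asks for a cheap way to split a network into two heavy
parts. Arora, Rao and Vazirani (ARV) \cite{ARV09} found an
$O(\sqrt{\log n})$-approximation for undirected graphs. The same ratio was later
obtained for directed graphs \cite{ACMM05}, vertex cuts \cite{FHL08}, hypergraphs
\cite{LM16} and polymatroidal hypergraphs \cite{COT23}. Chekuri and Louis
\cite{CL24} proved a common generalization in the setting of directed
polymatroidal networks. In all of these results the hard step is the geometric
theorem of ARV. This paper proves the theorem of Chekuri and Louis from first
principles, including that step.

\paragraph{Submodular set functions:} A function $\rho:2^N\to\Rgeq$ is
\emph{submodular} when $\rho(A\cup B)+\rho(A\cap B)\le\rho(A)+\rho(B)$ for all
$A,B$, and \emph{monotone} when enlarging a set never lowers its value. We always
take $\rho(\emptyset)=0$.

\paragraph{Polymatroidal networks:} This model is due to Hassin \cite{Has78} and
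to Lawler and Martel \cite{LM82}. In a directed graph $G=(V,E)$, write
$\delta^+(\cdot)$ and $\delta^-(\cdot)$ for the arcs that leave and enter a vertex
or a set of vertices. Every vertex $i$ carries monotone submodular functions
$\rho_i^+$ on $\delta^+(i)$ and $\rho_i^-$ on $\delta^-(i)$, given by value
oracles.

\paragraph{Cut problems:} Each arc of a cut is charged either to its tail or to
its head. Following \cite{CKRV15}, the cost of $F\subseteq E$ is
\begin{equation}
\label{eq:cut}
\cut(F)=\min_{F=A\sqcup B}\ \sum_{i\in V}
\Bigl(\rho_i^+\bigl(A\cap\delta^+(i)\bigr)+\rho_i^-\bigl(B\cap\delta^-(i)\bigr)\Bigr).
\end{equation}
For $S\subseteq V$ put $\cutval(S)=\min\{\cut(\delta^+(S)),\cut(\delta^-(S))\}$.

\begin{definition}[Sparsest cut]
Given weights $w:V\to\Rgeq$, a set $S$ with $w(S)\,w(V\setminus S)>0$ has sparsity
\[ \Phi(S)=\frac{\cutval(S)}{w(S)\,w(V\setminus S)} . \]
The least sparsity of such a set is denoted by $\Phi_G$.
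\end{definition}

\subsection{Our results}

Let $n=|V|$, $K=\{i\in V:w_i>0\}$ and $k=|K|$. We assume $k\ge2$, since otherwise
there is no set to choose. We give a new proof of the following theorem, which is
Theorem~1.3 of \cite{CL24} in the stronger form of their Remark~1.4.

\begin{theorem}
\label{thm:main}
Given a directed polymatroidal network $G$ with non-negative vertex weights, one
can compute in randomized polynomial time a set $S$ that, with probability at
least $1/2$, satisfies
\[ \Phi(S)\le O\bigl(\sqrt{\log k}\bigr)\cdot\Phi_G
\le O\bigl(\sqrt{\log n}\bigr)\cdot\Phi_G . \]
\end{theorem}

The algorithm of \cite{CL24} is also randomized with constant success
probability, and in both cases repetition amplifies it. That paper has separate
results on conductance, which we do not revisit.

Here is the idea. The relaxation supplies vectors $\vect{i}$ for which
$d(i,j)=\norm{\vect{i}-\vect{j}}^2$ obeys the triangle inequality. To round it we
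need a real function that is $1$-Lipschitz for $d$ and separates distant vertices.
A Gaussian projection $i\mapsto\ip{g,\vect{i}}$ separates them but need not be
$1$-Lipschitz. We take the largest $1$-Lipschitz function that lies below it on $K$:
\begin{equation}
\label{eq:fg}
f_g(i)=\min_{p\in K}\ \bigl\{\,d(i,p)+\ip{g,\vect{p}}\,\bigr\}.
\end{equation}
The term $d(i,p)$ is quadratic in $\vect{p}-\vect{i}$, while the projection is
linear. Hence, if the coordinates of $g$ have standard deviation
$c/\sqrt{\log k}$, a union bound places the minimizer $\vect{p}$ near $\vect{i}$.
But $\vect{p}$ is the gradient of $f_g(i)$ with respect to $g$. So $f_g(i)$
responds to a change in $g$ almost as $\ip{g,\vect{i}}$ does, and this is enough
to separate distant vertices.

Apart from the standard facts needed to solve the convex relaxation, the proof
uses only the tail estimates for a single Gaussian variable in
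Fact~\ref{fact:gauss}.

\subsection{Discussion and Related Work}
\label{sec:related}

Chekuri and Louis use a relaxation with a vector for each vertex, a vector for
each arc, and a reference vector. They map these to the line by an embedding
theorem quoted from \cite{ACMM05,COT23} (Theorem~3.4 in \cite{CL24}), and finish
with the threshold rounding of \cite{CKRV15}. A complete account of their proof
therefore includes the ARV structure theorem and its adaptation to weights and
directions. We keep their plan of relaxing, embedding and thresholding. Our
contribution is the embedding step.

\paragraph{Proofs of the ARV theorem.} The structure theorem is due to
\cite{ARV09}, with the sharp separation bound obtained by Lee \cite{Lee05}. The
simplest earlier proof that we know is that of Rothvoss \cite{Rot16}. It assumes
that random directions admit large matchings of nearby pairs with distant
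projections, and prunes the matchings until they cover every remaining point with
constant probability. It then reaches a contradiction through an induction of
$\Theta(\sqrt{\log n})$ steps that uses Gaussian concentration for Lipschitz
functions. That induction tracks the maximum of $\ip{g,\vect{i}-\vect{p}}$ over
$p$ in a neighborhood of $i$, which is the closest precursor of \eqref{eq:fg}. We
replace the neighborhood by a penalty and use the resulting function as the
embedding itself. The matchings, the induction and the concentration inequality
are then unnecessary.

The fast algorithm of Sherman \cite{She09} and its simplification by Kolmogorov
\cite{Kol25} also rely on chaining. So does the recent optimal line embedding of
Euclidean metrics by Spalding-Jamieson \cite{SJ26}, where the Lipschitz function
comes from the dual of a matching problem. Our estimate
(Lemma~\ref{lem:reflect}) holds for each pair of vertices separately, so weights
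need no extra argument. Pairwise guarantees of this kind were previously derived
by building on the ARV argument \cite{CGR08,ALN08,CNR24}.

\paragraph{Borrowed ingredients.} Splitting the length of an arc between its ends,
and Lemma~\ref{lem:sweep}, come from Chekuri, Kannan, Raja and Viswanath
\cite{CKRV15}. Directed distances of the form $d(i,j)+h_i-h_j$ appear in
\cite{ACMM05}. Leaving the potential $h$ free and thresholding both $h+f$ and
$h-f$ follows Lau, Tung and Wang \cite{LTW22,LTW23}. Treating a concentrated
metric by the distance from a center is standard \cite{LR99,Rab08,ARV09}.
Formula~\eqref{eq:fg} is an instance of McShane's infimal convolution
\cite{McS34}. Minima of randomly shifted distances were used for graph
decomposition by Miller, Peng and Xu \cite{MPX13}, with independent exponential
shifts. The comparison in Lemma~\ref{lem:near} is the familiar basic inequality
for least squares estimators. We have not found the embedding \eqref{eq:fg} or
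its analysis in earlier work on sparsest cut.

\section{Preliminaries and Background}
\label{sec:background}

Rescaling $w$ multiplies all sparsities by the same factor, so we assume
$w(V)=1$. Sums over $i,j$ range over ordered pairs of vertices.

\begin{fact}
\label{fact:gauss}
If $Z\sim\mathcal N(0,1)$, then $\Prb[|Z|>t]\le 2e^{-t^2/2}$ for all $t\ge0$, and
$\Prb[Z\ge1]=0.158\ldots>5/32$.
\end{fact}

\subsection{Submodular functions and continuous extensions}

The Lov\'asz extension of $\rho:2^N\to\Rgeq$ is
\[ \hat\rho(y)=\int_0^\infty\rho\bigl(\{e\in N:y_e\ge\theta\}\bigr)\,d\theta,
\qquad y\in\Rgeq^N . \]
In particular $\hat\rho(\alpha\one_A)=\alpha\rho(A)$ for $\alpha\ge0$.

\begin{fact}[\cite{Lov83}]
\label{fact:convex}
If $\rho$ is submodular then $\hat\rho$ is convex. Its value and a subgradient at
any point can be computed in polynomial time from a value oracle.
\end{fact}

A fractional cut is a pair $a,b\in\Rgeq^E$, where $a_e$ is the length of $e$
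charged to its tail and $b_e$ the length charged to its head. Its cost is
\[ \cost(a,b)=\sum_{i\in V}\Bigl(\hat\rho_i^+\bigl(a|_{\delta^+(i)}\bigr)
+\hat\rho_i^-\bigl(b|_{\delta^-(i)}\bigr)\Bigr). \]

\subsection{Line embeddings}

A line embedding is a map $x:V\to\R$. Its \emph{level sets} are
$S_t=\{i:x_i>t\}$ for $t\in\R$. We measure it by the seminorm
\[ \spread(x)=\sum_{i,j}w_iw_j\,|x_i-x_j| . \]
The next lemma is threshold rounding in the style of \cite{CKRV15}. Its short proof
is in Appendix~\ref{app:sweep}.

\begin{lemma}
\label{lem:sweep}
Let $a,b\in\Rgeq^E$ and let $x$ be a line embedding with $\spread(x)>0$. Suppose
that $x_i-x_j\le a_e+b_e$ for every arc $e=(i,j)$. Then some level set $S$ of $x$
has $\Phi(S)\le 2\,\cost(a,b)/\spread(x)$.
\end{lemma}

\section{Sparsest Cut in Directed Polymatroidal Networks}
\label{sec:main}

\subsection{SDP Relaxation}

The variables are a fractional cut $(a,b)$ and, for each vertex $i$, a vector
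$\vect{i}\in\R^n$ and a real number $h_i$. Throughout,
$d(i,j)=\norm{\vect{i}-\vect{j}}^2$.

\begin{center}
\fbox{\begin{minipage}{0.85\linewidth}
\begin{sdp}
\label{sdp:main}
Minimize $\cost(a,b)$ subject to $a,b\ge0$ and
\begin{align}
\textstyle\sum_{i,j}w_iw_j\,d(i,j)&=1, \label{eq:norm}\\
d(i,j)&\le d(i,p)+d(p,j) &&\forall\, i,j,p\in V, \label{eq:tri}\\
d(i,j)+h_i-h_j&\le a_e+b_e &&\forall\, e=(i,j)\in E. \label{eq:arc}
\end{align}
\end{sdp}
\end{minipage}}
\end{center}

The potential $h$ lets a cut pay for one of its two directions only. The next
claim is checked in Appendix~\ref{app:relax}.

\begin{claim}
\label{claim:relax}
SDP~\ref{sdp:main} has a feasible solution of cost $\Phi_G$.
\end{claim}

The constraints are linear in $a$, $b$, $h$ and the Gram matrix of the vectors.
In the solution of Claim~\ref{claim:relax} all these entries lie between $0$ and
$\max_{i\in K}w_i^{-2}$, so we may restrict them to a bounded box. By
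Fact~\ref{fact:convex}, the ellipsoid method \cite{GLS88} then finds a feasible
solution with $\cost(a,b)\le\Phi_G$ in polynomial time. As is customary, and as in
\cite{CL24}, we suppress the arbitrarily small numerical errors in solving the
program and in sampling Gaussians.

\subsection{Rounding the SDP solution}

Call $f:V\to\R$ \emph{Lipschitz} if $|f(i)-f(j)|\le d(i,j)$ for all $i,j\in V$, and
set
\[ \sigma=\frac{1}{32\sqrt{\ln k}} . \]

\begin{algorithm}[H]
\caption{Rounding by shifted distances}
\label{alg:main}
\begin{enumerate}
\item Solve SDP~\ref{sdp:main}, and let
$m=\sum_{i,j}w_iw_j\norm{\vect{i}-\vect{j}}$.
\item If $m\le1/2$, choose $z\in V$ minimizing
$\sum_iw_i\norm{\vect{i}-\vect{z}}$, and let $f(i)=d(i,z)$.
\item If $m>1/2$, sample $g\sim\mathcal N(0,\sigma^2I_n)$, and let
$f(i)=f_g(i)=\min_{p\in K}\{d(i,p)+\ip{g,\vect{p}}\}$.
\item Output the sparsest of the level sets of $h+f$ and $h-f$.
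\end{enumerate}
\end{algorithm}

The following proposition takes the place of the ARV theorem.

\begin{proposition}
\label{prop:embed}
The function $f$ in Algorithm~\ref{alg:main} is always Lipschitz, and
$\E[\spread(f)]\ge\sigma/32$.
\end{proposition}

We prove it with two lemmas about $g\sim\mathcal N(0,\sigma^2I_n)$. Call a vector
$g$ \emph{good} if
\[ |\ip{g,\vect{i}-\vect{j}}|\le\tfrac18\norm{\vect{i}-\vect{j}}
\qquad\text{for all } i,j\in K. \]

\begin{lemma}
\label{lem:near}
The vector $g$ is good with probability at least $63/64$. If $g$ is good, $i\in K$,
and $p$ attains the minimum in $f_g(i)$, then $\norm{\vect{i}-\vect{p}}\le1/8$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:gauss}, a given pair violates the condition with probability at
most $2e^{-1/(128\sigma^2)}=2k^{-8}$. There are fewer than $k^2/2$ unordered
pairs, so $g$ fails to be good with probability at most $k^{-6}\le1/64$.

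Since $i\in K$ is itself a candidate in the minimum,
$d(i,p)+\ip{g,\vect{p}}\le\ip{g,\vect{i}}$. For good $g$ this gives
\[ \norm{\vect{i}-\vect{p}}^2\le\ip{g,\vect{i}-\vect{p}}
\le\tfrac18\norm{\vect{i}-\vect{p}} . \qedhere \]
\end{proof}

\begin{lemma}
\label{lem:reflect}
For all $i,j\in K$,
\[ \E\,|f_g(i)-f_g(j)|\ \ge\ \frac{\sigma}{8}
\Bigl(\norm{\vect{i}-\vect{j}}-\frac14\Bigr). \]
\end{lemma}

\begin{proof}
Write $r=\norm{\vect{i}-\vect{j}}$ and $\Delta(g)=f_g(i)-f_g(j)$. We may assume
$r>1/4$. Let
\[ u=(\vect{i}-\vect{j})/r,\qquad \tau=\ip{g,u},\qquad g'=g-2\tau u . \]
The vector $g'$ is the reflection of $g$ in the hyperplane $u^\perp$, so it has the
same distribution as $g$. Also $\tau\sim\mathcal N(0,\sigma^2)$. By
Fact~\ref{fact:gauss} and Lemma~\ref{lem:near}, the event
\[ \tau\ge\sigma,\qquad g\text{ is good},\qquad g'\text{ is good} \]
has probability at least $\frac5{32}-\frac1{64}-\frac1{64}=\frac18$.

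Suppose that this event occurs. Let $p$ attain the minimum in $f_g(i)$, and let $q$
attain the minimum in $f_{g'}(j)$. Using $p$ as a candidate for $f_{g'}(i)$ and $q$
as a candidate for $f_g(j)$, we get
\[ f_{g'}(i)\le f_g(i)-2\tau\ip{u,\vect{p}}
\qquad\text{and}\qquad
f_g(j)\le f_{g'}(j)+2\tau\ip{u,\vect{q}} . \]
By Lemma~\ref{lem:near}, $\vect{p}$ is within $1/8$ of $\vect{i}$ and $\vect{q}$ is
within $1/8$ of $\vect{j}$, so $\ip{u,\vect{p}-\vect{q}}\ge r-1/4$. Adding the two
inequalities therefore gives
\[ \Delta(g)-\Delta(g')\ \ge\ 2\tau\ip{u,\vect{p}-\vect{q}}\ \ge\ 2\sigma(r-1/4). \]

Finally, since $g$ and $g'$ have the same distribution,
\[ 2\,\E|\Delta(g)|\ \ge\ \E|\Delta(g)-\Delta(g')|\ \ge\
\tfrac18\cdot2\sigma(r-1/4). \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
By \eqref{eq:tri}, each function $d(\cdot,p)$ is Lipschitz. Adding constants and
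taking minima preserve this property, so $f$ is Lipschitz in both cases.

If $m>1/2$, multiply the bound of Lemma~\ref{lem:reflect} by $w_iw_j$ and sum over
$i,j\in K$. This gives $\E[\spread(f)]\ge\frac\sigma8(m-\frac14)\ge\sigma/32$.

If $m\le1/2$, put $r_i=\norm{\vect{i}-\vect{z}}$, so that $f(i)=r_i^2$. By the
choice of $z$ we have $\sum_iw_ir_i\le m$. By \eqref{eq:tri},
\[ d(i,j)\le r_i^2+r_j^2=(r_i-r_j)^2+2r_ir_j\le|r_i^2-r_j^2|+2r_ir_j . \]
Multiplying by $w_iw_j$, summing, and using \eqref{eq:norm}, we obtain
$1\le\spread(f)+2m^2$. Hence $\spread(f)\ge1/2\ge\sigma/32$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $f$ is Lipschitz, \eqref{eq:norm} shows that $\spread(f)\le1$ always. Thus
\[ \sigma/32\le\E[\spread(f)]\le\Prb[\spread(f)\ge\sigma/64]+\sigma/64 , \]
and so $\spread(f)\ge\sigma/64$ with probability at least $\sigma/64$. Suppose that
this happens.

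Both embeddings $x=h\pm f$ satisfy the arc condition of Lemma~\ref{lem:sweep}.
Indeed, for each arc $e=(i,j)$, constraint \eqref{eq:arc} gives
\[ x_i-x_j\le h_i-h_j+d(i,j)\le a_e+b_e . \]
Their difference is $2f$ and $\spread$ is a seminorm, so one of them has spread at
least $\spread(f)$. By Lemma~\ref{lem:sweep} and Claim~\ref{claim:relax}, the output
$S$ satisfies
\[ \Phi(S)\le\frac{2\,\cost(a,b)}{\sigma/64}\le 4096\sqrt{\ln k}\cdot\Phi_G . \]
The best of $\lceil64/\sigma\rceil$ independent runs meets this bound with
probability at least $1-1/e>1/2$.

Each run compares $O(n)$ level sets. Their sparsities can be computed in polynomial
time \cite{GLS88}, because \eqref{eq:cut} minimizes a submodular function of
$A\subseteq F$.
\end{proof}

\appendix

\section{Other Proofs}

\subsection{Proof of Lemma~\ref{lem:sweep}}
\label{app:sweep}

\begin{proof}
Fix $t$ and an arc $e=(i,j)\in\delta^+(S_t)$, so that $x_i>t\ge x_j$. Since
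$a_e+b_e\ge(x_i-t)+(t-x_j)$, we have $a_e\ge x_i-t$ or $b_e\ge t-x_j$. Charge $e$ to
its tail if the first inequality holds, and to its head otherwise. By monotonicity,
\[ \cut(\delta^+(S_t))\le
\sum_{i:\,x_i>t}\rho_i^+\bigl(\{e\in\delta^+(i):a_e\ge x_i-t\}\bigr)
+\sum_{j:\,x_j\le t}\rho_j^-\bigl(\{e\in\delta^-(j):b_e\ge t-x_j\}\bigr). \]
Integrate over $t\in\R$. The substitutions $\theta=x_i-t$ and $\theta=t-x_j$ turn
each term on the right into the corresponding Lov\'asz extension, so
\[ \int_\R\cutval(S_t)\,dt\le\int_\R\cut(\delta^+(S_t))\,dt\le\cost(a,b). \]
On the other hand,
\[ \int_\R w(S_t)\,w(V\setminus S_t)\,dt
=\sum_{i,j}w_iw_j\max\{x_i-x_j,0\}=\tfrac12\spread(x)>0 . \]
Let $\varphi$ be the least sparsity of a level set with positive denominator. Then
$\varphi\,w(S_t)\,w(V\setminus S_t)\le\cutval(S_t)$ for every $t$. Integrating gives
$\varphi\cdot\frac12\spread(x)\le\cost(a,b)$.
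\end{proof}

\subsection{Proof of Claim~\ref{claim:relax}}
\label{app:relax}

\begin{proof}
Let $S$ be a set of sparsity $\Phi_G$. Passing to its complement if necessary, assume
that $\cutval(S)=\cut(\delta^+(S))$. Let $\delta^+(S)=A\sqcup B$ attain the minimum
in \eqref{eq:cut}. Fix a unit vector $u$, put
$\alpha=1/(2\,w(S)\,w(V\setminus S))$, and define
\[ \vect{i}=\sqrt\alpha\,\one_S(i)\,u,\qquad h=\alpha\one_S,\qquad
a=2\alpha\one_A,\qquad b=2\alpha\one_B . \]
Then $d(i,j)=\alpha\,|\one_S(i)-\one_S(j)|$, which satisfies \eqref{eq:norm} and
\eqref{eq:tri}. Both sides of \eqref{eq:arc} equal $2\alpha$ on the arcs of
$\delta^+(S)$, and both are $0$ on all other arcs. Finally,
$\cost(a,b)=2\alpha\,\cut(\delta^+(S))=\Phi_G$.
\end{proof}

\end{document}
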